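\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Universality of aging for the planar anharmonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the aging function of the two-dimensional Ginzburg--Landau $\nabla\phi$ interface, which the work of Dembo and Deuschel left open outside the Gaussian case. For the Langevin dynamics started from a flat interface, with any uniformly convex $C^2$ potential of bounded second derivative, the correlation between the heights of a site at times $s$ and $s+s^\alpha$ tends to $(1-\alpha)_+$. When the second derivative is Lipschitz, the covariance at times $s\le t$ equals $g\log(s+t)+K(t-s)$ up to a polynomially small error. We also find the limiting fluctuation--dissipation ratio, and the aging function after a quench from a logarithmically correlated state.
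\end{abstract}

\maketitle

\section{Introduction}

A large system released far from equilibrium may never forget how long ago the release took place. Its state at time $s$ remains correlated with its later states for a period which grows with $s$. This phenomenon is called \emph{aging}. It is measured by the correlation between observations at two large times, whose limit on the appropriate time scale is the \emph{aging function}.

Aging functions are expected to be \emph{universal}. They should depend on the dimension, the conservation laws and the initial state, and not on the microscopic interaction. For interfaces, the predictions come from the harmonic approximation, in which everything can be computed \cite{CKP94}. To justify them one has to show that a nonlinearity of arbitrary strength affects only the units.

In this article we do so for planar interfaces with uniformly convex interactions. Two dimensions is the marginal case, in which every time scale contributes equally to the height of a single site.

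\subsection{Main Results}

Let $\CB$ be the set of bonds $b=(x_b,y_b)=(x,x+e_i)$ of $\Z^2$, where $i\in\{1,2\}$. We write $\nabla h(b)=h(y_b)-h(x_b)$, and $\nabla^*$ for the adjoint of $\nabla$. Bonds in direction $i$ carry a potential $\CV_i$, and $\CV'(\nabla h)$ denotes the function $b\mapsto\CV_i'(\nabla h(b))$. The \emph{Ginzburg--Landau model}, or \emph{anharmonic crystal}, evolves according to
\begin{equation}\label{eq:sde}
dh_t(x)=-\nabla^*[\CV'(\nabla h_t)](x)\,dt+\sqrt2\,dW_t(x),\qquad x\in\Z^2,
\end{equation}
where the $W(x)$ are independent standard Brownian motions. We assume throughout that
\begin{enumerate}
\item $\CV_i\in C^2(\R)$, and
\item $0<a\le\CV_i''\le A<\infty$.
\end{enumerate}
No symmetry is required. We may therefore replace $\CV_i$ by $\CV_i(\cdot+u_i)$, so the \emph{flat start} $h_0\equiv0$ includes the start from any tilted plane.

For $s\le t$, let $\CR(s,t)$ be the \emph{integrated response}. This is the derivative of $\E h_t(0)$ at $\epsilon=0$ when a constant force $\epsilon$ acts on the site $0$ during $[0,s]$.

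\begin{theorem}\label{thm:aging}
Suppose $h_0\equiv0$. There exists $g\in(0,\infty)$, depending only on $\CV$, such that the following hold as $s\to\infty$.
\begin{enumerate}
\item[(i)] We have $\Var h_s(0)=(g+o(1))\log s$ and, uniformly in $\tau\ge0$,
\[
\Corr\big(h_s(0),h_{s+\tau}(0)\big)=\Big(1-\frac{\log(1+\tau)}{\log s}\Big)_++o(1).
\]
\item[(ii)] If $t_1,\dots,t_n\in[s,2s]$ and $\log(1+|t_i-t_j|)/\log s\to\alpha_{ij}$, then the vector $(h_{t_i}(0)/\sqrt{g\log s})_{i\le n}$ converges in law to a centered Gaussian vector with covariance $1-\alpha_{ij}$.
\item[(iii)] For every $\lambda>1$,
\[
\Cov\big(h_s(0),h_{\lambda s}(0)\big)\to g\log\frac{\lambda+1}{\lambda-1},\qquad
\CR(s,\lambda s)\to g\log\frac{\lambda}{\lambda-1}.
\]
\end{enumerate}
\end{theorem}

The aging function is thus $(1-\alpha)_+$ for every $\CV$. The ratio of response to covariance in (iii) is also independent of $\CV$. It tends to the equilibrium value $1$ as $\lambda\downarrow1$, and to $1/2$ as $\lambda\to\infty$.

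With slightly more regularity, the covariance splits into an aging part and a stationary part.

\begin{theorem}\label{thm:sharp}
Suppose in addition that $\CV''$ is Lipschitz. There exist $\kappa,C>0$ and a function $K\colon[0,\infty)\to\R$ with $|K(\tau)+g\log(2+\tau)|\le C(1+\tau)^{-\kappa}$ such that, for all $1\le s\le t$,
\[
\big|\Cov\big(h_s(0),h_t(0)\big)-g\log(s+t)-K(t-s)\big|\le Cs^{-\kappa}.
\]
\end{theorem}

The function $K$ retains the microscopic information: $2(K(0)-K(\tau))$ is the limit of $\E(h_{s+\tau}(0)-h_s(0))^2$ as $s\to\infty$.

Our last result concerns other initial states. Call $h_0$ \emph{admissible} if it is independent of $W$ and, for every $m<\infty$,
\[
(\E|h_0(x)|^m)^{1/m}\le C_m\sqrt{\log(2+|x|)}\qquad\text{for all }x.
\]

\begin{theorem}\label{thm:quench}
Let $h_0$ be admissible. If $h_0$ is deterministic, then Theorem~\ref{thm:aging}(i) holds unchanged. Suppose instead that $h_0$ is centered, that $h_0(0)=0$, and that $\E(h_0(x)-h_0(y))^2$ is at most $C\log(2+|x-y|)$ and equals $(4g_0+o(1))\log|x-y|$ as $|x-y|\to\infty$. Then, uniformly in $0\le\tau\le s$,
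\[
\Corr\big(h_s(0),h_{s+\tau}(0)\big)=1-\frac{g}{g+g_0}\cdot\frac{\log(1+\tau)}{\log s}+o(1).
\]
\end{theorem}

For example, the discrete Gaussian free field at temperature $\theta$, pinned at the origin, has $g_0=\theta/(4\pi)$.

Dembo and Deuschel \cite{DD07} computed the aging functions of the harmonic model and studied \eqref{eq:sde} through its random walk representation. The heat kernel bounds for that walk \cite{GOS01,DD05} control the covariance up to multiplicative constants. Such bounds detect aging but do not give a limit for the correlation. Theorem~\ref{thm:aging} supplies this limit in two dimensions.

Much is known about the model at macroscopic scales. The hydrodynamic limit is due to Funaki and Spohn \cite{FS97}, and it was made quantitative by Armstrong and Dario \cite{AD24}. Gaussian scaling limits were proved for Gibbs states by Naddaf and Spencer \cite{NS97}, for the equilibrium dynamics by Giacomin, Olla and Spohn \cite{GOS01}, and on bounded domains by Miller \cite{M11}. Armstrong and Wu \cite{AW22} developed a quantitative homogenization theory for the static model. The results closest to ours concern stationary dynamics. Andres and Taylor \cite{AT21} found the scaling limit of space-time covariances in dimensions $d\ge3$, and Deuschel, Moreno Flores and Orenshtein \cite{DMO20} proved aging for stationary models in dimension one. We do not treat dimension one here.

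\subsection{Overview of the Harmonic Case}

Suppose $\CV_i(x)=x^2/2$, and let $p_u$ be the heat kernel of $\Z^2$. Then
\[
h_t(0)=\sqrt2\sum_y\int_0^tp_{t-r}(y)\,dW_r(y),\qquad
\Cov\big(h_s(0),h_t(0)\big)=\int_{t-s}^{t+s}p_u(0)\,du.
\]
Since $p_u(0)\sim(4\pi u)^{-1}$, each dyadic range of lags $u\le s$ contributes the same amount to the variance. The heights at times $s$ and $s+s^\alpha$ share the contributions of the lags between $s^\alpha$ and $s$, which form a fraction $1-\alpha$ of the total. In this case $g=1/(4\pi)$. See \cite{CKP94,DD07}, and \cite{BHS01} for quenches in the spin-wave approximation.

\subsection{Strategy of Proof}

For general $\CV$, the Clark--Ocone formula gives a similar stochastic integral. The kernel $p_{t-r}(y)$ is replaced by a conditional expectation of $P^c(r,y;t,0)$, the heat kernel of the random conductances $c=\CV''(\nabla h)$. These conductances are not stationary in time, and we need to know their kernel at all lags at once. The main estimate is the following local limit theorem. For a positive definite matrix $\ol a$, set
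\begin{equation}\label{eq:gauss}
\ol P_u(y)=\frac{g}{1+u}\exp\Big(-\frac{y\cdot\ol a^{-1}y}{4(1+u)}\Big),\qquad g=\frac1{4\pi\sqrt{\det\ol a}}.
\end{equation}

\begin{theorem}\label{thm:llt}
There exist a matrix $\ol a$ depending only on $\CV$, a constant $C$ and a bounded nonincreasing function $\varepsilon$ tending to $0$ with the following property. Let $h_0\equiv0$ and $c=\CV''(\nabla h)$. For all $0\le s\le t$ and $y\in\Z^2$, with $T=1+t-s$,
\begin{equation}\label{eq:llt}
\big(\E|P^c(s,y;t,0)-\ol P_{t-s}(y)|^4\big)^{1/4}\le\varepsilon(T)\,T^{-1}e^{-|y|/(C\sqrt T)}.
\end{equation}
If $\CV''$ is Lipschitz, one can take $\varepsilon(T)=CT^{-\kappa}$ for some $\kappa>0$.
\end{theorem}

\subsubsection*{Main Steps}
The proof has three parts.
\begin{enumerate}
\item Two solutions of \eqref{eq:sde} driven by the same noise have nearly equal gradients after a long time. This produces a stationary environment to which $c$ relaxes.
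\item The stationary heat kernel is concentrated around its mean.
\item Concentration makes the mean kernel an approximate convolution semigroup, and such a family has to be approximately Gaussian.
\end{enumerate}

The coupling in (1) was introduced by Funaki and Spohn \cite{FS97}. We estimate the difference of the coupled solutions pointwise through its random walk representation and the Nash continuity estimate, following Miller \cite{M11,M10}. Step (2) combines sensitivity to the noise with Meyers' estimate, an idea which goes back to Naddaf and Spencer \cite{NS98}; see \cite{AD24} for sensitivity estimates for the Langevin dynamics. Step (3) is a simple renormalization in the spirit of \cite{BK91}. It yields the limit and a rate without constructing correctors.

\subsection{Outline}
Section~\ref{sec:setup} fixes notation and collects the deterministic and Gaussian estimates that we need. Section~\ref{sec:coupling} constructs the stationary environment. We prove Theorem~\ref{thm:llt} in Section~\ref{sec:hom} and deduce Theorems~\ref{thm:aging}--\ref{thm:quench} in Section~\ref{sec:complete}.

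\section{Setup and Notation}\label{sec:setup}

We write $\|X\|_m$ for the $L^m$ norm of a random variable, and $\|F\|_{L^m(I)}$ for the norm of a function on $I\times\CB$. Constants $C$ may change from line to line. In this section they depend only on $a$ and $A$. We set
\[
\Gamma_T(z)=T^{-1}e^{-|z|/(C\sqrt T)},\qquad T\ge1,
\]
and allow the constant in the exponent to change as well. Note that $\sum_z\Gamma_T(z)\le C$.

The drift in \eqref{eq:sde} is Lipschitz on $\ell^2(\Z^2,e^{-|x|})$, so the equation is solved pathwise in that space. We extend $W$ to negative times and let $\CF_r$ be generated by its increments before time $r$. The solution which vanishes at time $t_0$ is denoted by $h^{(t_0)}$.

An \emph{environment} is a measurable function $c(t,b)$ with values in $[a,A]$. Its heat kernel $P^c(s,y;t,x)$ solves $\partial_tv=-\nabla^*c\nabla v$ in the variables $(t,x)$, with $v_s=\delta_y$. It is nonnegative, it sums to one in each of $x$ and $y$, and it solves $\partial_su=\nabla^*c\nabla u$ in the variables $(s,y)$.

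\begin{lemma}[Nash--Aronson estimates]\label{lem:nash}
There exists $\beta\in(0,1)$ such that, for every environment and with $T=1+t-s$,
\begin{equation}\label{eq:upper}
P^c(s,y;t,x)\le C\Gamma_T(x-y).
\end{equation}
If $|x-x'|,|y-y'|\le\sqrt T$ and $s\le s'\le(s+t)/2$, then
\begin{equation}\label{eq:holder}
|P^c(s',y';t,x')-P^c(s,y;t,x)|\le C\Big(\frac{1+|x-x'|+|y-y'|+\sqrt{s'-s}}{\sqrt T}\Big)^\beta\Gamma_T(x-y).
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:upper} is proved in \cite[Appendix B]{GOS01}; see also \cite{DD05}. The same appendix contains the Nash continuity estimate: for some $\beta'>0$, every bounded solution on $[s,\infty)$ satisfies
\[
|v_t(x)-v_{t'}(x')|\le C\Big(\frac{1+|x-x'|+\sqrt{t'-t}}{\sqrt{1+t-s}}\Big)^{\beta'}\|v_s\|_\infty,\qquad s\le t\le t'.
\]
After a time $(t-s)/4$, the heat kernel is bounded by $C/T$. Apply the Nash estimate from that time on, once forward in time and once backward. This gives \eqref{eq:holder} with $\beta'$ in place of $\beta$ and $T^{-1}$ in place of $\Gamma_T$. Taking the geometric mean with \eqref{eq:upper} gives the claim with $\beta=\beta'/2$.
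\end{proof}

If $\partial_ru=\nabla^*c\nabla u$ and $\partial_rv=-\nabla^*c'\nabla v$, then
\begin{equation}\label{eq:duhamel}
\langle u_t,v_t\rangle-\langle u_s,v_s\rangle=\int_s^t\sum_b(c-c')\nabla u\,\nabla v\,dr.
\end{equation}
Take $u_t=\delta_x$ and $v_s=\delta_y$, and use $\sum_y|\nabla P^{c'}(s,y;r,\cdot)(b)|\le2$. We obtain
\begin{equation}\label{eq:l1}
\sum_y|P^c-P^{c'}|(s,y;t,x)\le C\int_s^t\sum_b|c-c'|(r,b)\,\Gamma_{1+t-r}(x-x_b)\,dr.
\end{equation}

For $R\ge1$, let $\rho_R$ be the probability on $\Z^2$ proportional to $(R-|z|)_+$. Then $\rho_R\le CR^{-2}$ and $|\nabla\rho_R|\le CR^{-3}$. The second part of the next lemma is a form of Meyers' estimate \cite{Mey63}.

\begin{lemma}\label{lem:meyers}
There exists $p\in(2,4]$ such that the following holds. Let $1\le R\le\sqrt T$, and let $v$ solve $\partial_rv=-\nabla^*c\nabla v$ with $v_0=\rho_R$. Then
\[
\|e^{|x_b|/(2\sqrt T)}\nabla v\|_{L^2([0,T])}\le CR^{-1},\qquad
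\|\nabla v\|_{L^p([0,T])}\le CR^{-3+4/p}.
\]
\end{lemma}

\begin{proof}
Let $w(z)=e^{|z|/\sqrt T}$, so that $|\nabla w(b)|\le CT^{-1/2}w(x_b)$. Summation by parts and Young's inequality give
\[
\frac d{dr}\sum_zwv_r^2\le-\frac1C\sum_bw(x_b)|\nabla v_r(b)|^2+\frac CT\sum_zwv_r^2.
\]
Since $\sum w\rho_R^2\le CR^{-2}$, the first bound follows from Gronwall's lemma.

For the second, let $\Delta=-\nabla^*\nabla$ and $\CT=A\nabla(\partial_r-A\Delta)^{-1}\nabla^*$. By Plancherel's theorem, $\CT$ has norm at most one on $L^2(\R\times\CB)$. It is also bounded on $L^4(\R\times\CB)$. Indeed, $\Delta(\partial_r-A\Delta)^{-1}$ is bounded on $L^4$ by maximal regularity for symmetric Markov semigroups \cite{L87}, and $\nabla\Delta^{-1}\nabla^*$ is bounded on $\ell^4$ by the Marcinkiewicz multiplier theorem. By interpolation we can choose $p\in(2,4]$ with $(1-a/A)\|\CT\|_{L^p\to L^p}<1$.

Let $v^0_r=e^{rA\Delta}\rho_R$. On $[0,T]$ we have
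\[
\nabla v=\nabla v^0+\CT\big((1-c/A)\nabla v\,\mathbf 1_{[0,T]}\big).
\]
The norm $\|\nabla v\|_{L^p([0,T])}$ is finite, so it is at most $C\|\nabla v^0\|_{L^p([0,T])}$. Finally, $\|\nabla v^0_r\|_{\ell^p}\le C(R^2+r)^{-3/2+1/p}$, which gives the stated bound.
\end{proof}

We fix this $p$ and define $q\in[4,\infty)$ by $1/p+1/q=1/2$.

For $\xi\in L^2(\R\times\Z^2)$, let $W^\xi$ be the noise with increments $dW_r(y)+\xi_r(y)\,dr$. We use the following consequence of the Gaussian isoperimetric inequality \cite{B75}. If $X$ is a measurable function of the noise, $\theta\in(0,1]$, and $|X(W^\xi)-X(W)|\le M\|\xi\|^\theta$ for all $W$ and $\xi$, then
\begin{equation}\label{eq:borell}
\|X-\E X\|_m\le C_{m,\theta}M\qquad\text{for all }m<\infty.
\end{equation}
Indeed, $X$ differs from its median by more than $Mr^\theta$ with probability at most $2e^{-r^2/2}$.

\section{Dynamic Coupling}\label{sec:coupling}

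The difference of two solutions of \eqref{eq:sde} solves a linear parabolic equation. We use this fact first to differentiate the height with respect to the noise, and then to show that the gradient field forgets its initial condition.

\subsection{The Random Walk Representation}

Let $h$ and $h'$ be solutions on $[t_0,\infty)$ driven by $W$ and $W^\xi$, and let $\psi=h'-h$. Then $\partial_t\psi=-\nabla^*\wt c\nabla\psi+\sqrt2\,\xi$, where
\begin{equation}\label{eq:ctilde}
\wt c(t,b)=\int_0^1\CV''\big(\nabla h_t(b)+\theta\nabla\psi_t(b)\big)\,d\theta
\end{equation}
is an environment. Consequently,
\begin{equation}\label{eq:rep}
\psi_t(x)=\sum_yP^{\wt c}(t_0,y;t,x)\psi_{t_0}(y)+\sqrt2\int_{t_0}^t\sum_yP^{\wt c}(r,y;t,x)\xi_r(y)\,dr.
\end{equation}
If $\psi_{t_0}=0$, then $\|\psi_r\|_{\ell^2}\le\sqrt{2(r-t_0)}\,\|\xi\|$. Testing the equation against $\psi$ then gives the energy inequality
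\begin{equation}\label{eq:energy}
\|\nabla\psi\|_{L^2([t_0,t])}\le C\sqrt{t-t_0}\,\|\xi\|.
\end{equation}

\begin{lemma}\label{lem:clark}
Let $h=h^{(0)}$ and $c=\CV''(\nabla h)$. Then
\begin{equation}\label{eq:clark}
h_t(x)=\sqrt2\sum_y\int_0^t\E[P^c(r,y;t,x)\mid\CF_r]\,dW_r(y),
\end{equation}
and $\CR(s,t)=\int_0^s\E P^c(r,0;t,0)\,dr$. Moreover, uniformly in $t$,
\begin{equation}\label{eq:incr}
\|h_t(x)-h_t(y)\|_m\le C_m\sqrt{\log(2+|x-y|)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rep} and \eqref{eq:upper}, $h_t(x)$ is Lipschitz under shifts of the noise. Replace $\xi$ by $\epsilon\xi$ and let $\epsilon\to0$. Then $\wt c\to c$ pointwise, so $P^{\wt c}\to P^c$ by \eqref{eq:l1}. The Malliavin derivative of $h_t(x)$ is therefore $\sqrt2P^c(r,y;t,x)\mathbf 1_{[0,t]}(r)$. This gives the formula for $\CR$.

The law of $h$ is translation invariant and the drift is a divergence, so $\E h_t(x)=0$. Thus \eqref{eq:clark} is the Clark--Ocone formula \cite[Section 1.3]{N06}.

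By \eqref{eq:rep} and Lemma~\ref{lem:nash}, a shift by $\xi$ changes $h_t(x)-h_t(y)$ by at most $M\|\xi\|$, where
\[
M^2\le C\int_1^\infty\min\big\{1,(|x-y|^2/T)^\beta\big\}\frac{dT}T\le C\log(2+|x-y|).
\]
Now \eqref{eq:incr} follows from \eqref{eq:borell}.
\end{proof}

\subsection{The Stationary Environment}

Take $\xi=0$ in \eqref{eq:rep}. By \eqref{eq:holder}, for any constant $z$ and with $T=1+t-t_0$,
\begin{equation}\label{eq:forget}
|\nabla\psi_t(b)|\le CT^{-\beta/2}\sum_y\Gamma_T(x_b-y)\,|\psi_{t_0}(y)-z|.
\end{equation}

\begin{lemma}\label{lem:stat}
There is a random field $\eta_t(b)$ such that, for all $t_0\le t$, $b\in\CB$ and $m<\infty$,
\begin{equation}\label{eq:stat}
\|\nabla h^{(t_0)}_t(b)-\eta_t(b)\|_m\le C_m(1+t-t_0)^{-\beta/3}.
\end{equation}
The joint law of $\eta$ and the increments of $W$ is invariant under shifts of space and time. The law of $\eta$ is invariant under the reflection of bonds through the origin.
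\end{lemma}

\begin{proof}
Let $t_1<t_0$, and apply \eqref{eq:forget} to $\psi=h^{(t_1)}-h^{(t_0)}$ with $z=h^{(t_1)}_{t_0}(x_b)$. By \eqref{eq:incr},
\[
\|\nabla\psi_t(b)\|_m\le C_mT^{-\beta/2}\sqrt{\log(1+T)}\le C_mT^{-\beta/3}.
\]
Hence $\nabla h_t^{(t_0)}(b)$ is Cauchy as $t_0\to-\infty$, locally uniformly in $t$. Let $\eta$ be a jointly measurable version of the limit. Invariance under shifts is immediate from the construction.

The field $-h_t(-x)$ solves \eqref{eq:sde} with noise $-W_t(-x)$. Its gradient on $(x,x+e_i)$ is $\nabla h_t(-x-e_i,-x)$. This gives the last assertion.
\end{proof}

Set $c^\infty=\CV''(\eta)$. We say that a random environment $c$ on $[0,\infty)$ \emph{relaxes} if
\[
\delta_c(t)=\sup_{r\ge t}\ \sup_{|x_b|\le(1+r)^2}\|c(r,b)-c^\infty(r,b)\|_q\to0\qquad\text{as }t\to\infty.
\]

\begin{lemma}\label{lem:relax}
Let $h$ be the solution with admissible initial condition $h_0$. The environment $\wt c$ which \eqref{eq:ctilde} associates with the pair $h^{(0)},h$ relaxes. In particular, so does $\CV''(\nabla h^{(0)})$. If $\CV''$ is Lipschitz, then $\delta_{\wt c}(t)\le C(1+t)^{-\beta/3}$.
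\end{lemma}

\begin{proof}
Apply \eqref{eq:forget} with $z=0$. For $|x_b|\le(1+r)^2$ it gives
\[
\|\nabla h_r(b)-\nabla h_r^{(0)}(b)\|_q\le C(1+r)^{-\beta/3}.
\]
Together with \eqref{eq:stat}, this shows that the argument of $\CV''$ in \eqref{eq:ctilde} is within $C(1+r)^{-\beta/3}$ of $\eta_r(b)$ in $L^q$. The law of $\eta_r(b)$ depends only on the direction of $b$, and $\CV''$ is bounded and continuous. Both claims follow.
\end{proof}

\section{Homogenization of the Heat Kernel}\label{sec:hom}

We first show that the heat kernel depends continuously on the environment, uniformly in the time scale. Next we homogenize the environments $f(\eta)$ with $f$ Lipschitz, at a polynomial rate. Theorem~\ref{thm:llt} then follows by approximation. In the first three subsections $T\ge1$ denotes the length of the time interval.

\subsection{Stability}

Fix $y\in\Z^2$ and $t-s=T$. For $1\le\Lambda\le\sqrt T$, put $R=\sqrt T/\Lambda$ and define the smoothed kernel
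\[
S^c=\sum_{z,z'}\rho_R(z')\,P^c(s,y+z';t,z)\,\rho_R(z).
\]
By \eqref{eq:holder},
\begin{equation}\label{eq:smooth}
|S^c-P^c(s,y;t,0)|\le CT^{-1}\Lambda^{-\beta}.
\end{equation}
To compare two environments, use \eqref{eq:duhamel} with $u_t=\rho_R$ and $v_s=\rho_R(\cdot-y)$. Apply the first bound of Lemma~\ref{lem:meyers} to $u$, with time reversed, and the second to $v$. H\"older's inequality with exponents $q,2,p$ produces the factor
\[
R^{-4+4/p}=R^{-2-4/q}\le T^{-1-2/q}\Lambda^3.
\]
Therefore
\begin{equation}\label{eq:perturb}
|S^c-S^{c'}|\le CT^{-1-2/q}\Lambda^3\,\big\|(c-c')e^{-|x_b|/(2\sqrt T)}\big\|_{L^q([s,t])}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stable}
Let $c,c'$ be random environments with $\|c(r,b)-c'(r,b)\|_q\le\delta$ for all $r\in[s,t]$ and $|x_b|\le T$. Then, for all $y$,
\[
\E|P^c(s,y;t,0)-P^{c'}(s,y;t,0)|\le CT^{-1}(\delta+T^{-2})^{\beta/4},
\]
where $C$ depends only on $a$ and $A$.
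\end{lemma}

\begin{proof}
We may assume $T^{-2}\le\delta\le1$. The norm in \eqref{eq:perturb} has expectation at most
\[
CT^{2/q}\big(\delta+e^{-\sqrt T/4}\big)\le CT^{2/q}\delta.
\]
Take $\Lambda=\delta^{-1/4}$ in \eqref{eq:smooth} and \eqref{eq:perturb}.
\end{proof}

\subsection{Concentration}

Let $f=(f_1,f_2)$ be a pair of Lipschitz functions from $\R$ to $[a,A]$. Write $P$ for the heat kernel of the stationary environment $f(\eta)$, and set
\[
Q_T(y)=\E P(0,y;T,0).
\]
By Lemma~\ref{lem:stat}, $Q_T$ is a symmetric probability on $\Z^2$. In this subsection and the next, constants may depend on the Lipschitz constant of $f$ unless we say otherwise.

\begin{lemma}\label{lem:conc}
There exists $\sigma\in(0,1)$ such that, for all $T\ge1$ and $y\in\Z^2$,
\[
\E|P(0,y;T,0)-Q_T(y)|\le CT^{-\sigma}\Gamma_T(y).
\]
\end{lemma}

We will replace the stationary field by one of age comparable to $T$. For that field, the energy inequality says that a shift of the noise of norm one changes the environment only on a small fraction of the relevant space-time region.

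\begin{proof}
Let $c=f(\nabla h^{(-T)})$. By \eqref{eq:stat} and Lemma~\ref{lem:stable},
\[
\E|P(0,y;T,0)-P^c(0,y;T,0)|\le CT^{-1-\beta^2/12}.
\]
Let $c'$ be the environment obtained from $c$ by shifting the noise by $\xi$. By \eqref{eq:energy}, $\|c-c'\|_{L^2([0,T])}\le C\sqrt T\|\xi\|$. Since $|c-c'|\le A$, it follows that
\[
\|c-c'\|_{L^q([0,T])}\le CT^{1/q}\|\xi\|^{2/q}.
\]
Take $\Lambda=T^{1/(4q)}$. Then \eqref{eq:perturb} gives
\[
|S^c-S^{c'}|\le CT^{-1-1/(4q)}\|\xi\|^{2/q}.
\]
Hence $\E|S^c-\E S^c|\le CT^{-1-1/(4q)}$ by \eqref{eq:borell}.

Combining these bounds with \eqref{eq:smooth}, we see that $P(0,y;T,0)$ is within $CT^{-1-2\sigma}$ of a constant in $L^1$, for some $\sigma\in(0,1)$. The constant may be replaced by the mean at the cost of a factor two. Taking the geometric mean with \eqref{eq:upper} proves the lemma.
\end{proof}

\subsection{The Mean Kernel}

\begin{proposition}\label{prop:mean}
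There exist $\kappa>0$ and a symmetric matrix $\ol a(f)$ such that the corresponding Gaussian kernel \eqref{eq:gauss} satisfies
\[
\sup_y\E|P(0,y;T,0)-\ol P_T(y)|\le CT^{-1-\kappa}\qquad\text{for all }T\ge1.
\]
The eigenvalues of $\ol a(f)$ lie in a compact subset of $(0,\infty)$ which depends only on $a$ and $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conc} it suffices to compare $Q_T$ with $\ol P_T$, and we may assume that $T$ is large. Let $\wh Q_T(k)=\sum_yQ_T(y)e^{ik\cdot y}$, which lies in $[-1,1]$.

\emph{Step 1. Approximate multiplicativity.} We claim that
\begin{equation}\label{eq:mult}
|\wh Q_{U+S}(k)-\wh Q_U(k)\wh Q_S(k)|\le CS^{-\sigma}\qquad\text{for }U\ge0,\ S\ge1.
\end{equation}
Set $X(y)=\sum_zP(-S,z;0,y)e^{ik\cdot(z-y)}$. Stationarity and the Chapman--Kolmogorov equation give
\[
\wh Q_{U+S}(k)=\E\sum_yP(0,y;U,0)\,e^{ik\cdot y}X(y).
\]
By Lemma~\ref{lem:conc}, $\E|X(y)-\wh Q_S(k)|\le CS^{-\sigma}$. Since $P(0,y;U,0)\le C\Gamma_{1+U}(y)$ deterministically, \eqref{eq:mult} follows. No independence between the two time intervals is needed.

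\emph{Step 2. The effective diffusivity.} Define
\[
D_S=\frac1{2S}\sum_yQ_S(y)\,yy^{\mathsf T}.
\]
By \eqref{eq:upper}, $D_S$ is bounded. The same estimate shows that $Q_S$ gives mass at most $C(\epsilon+S^{-1/2})$ to any strip of width $\epsilon\sqrt S$. So, for large $S$, the eigenvalues of $D_S$ lie in a compact subset of $(0,\infty)$ depending only on $a$ and $A$.

Since $Q_S$ is symmetric, Taylor's formula gives
\[
\wh Q_S(k)=e^{-Sk\cdot D_Sk}+O(S^2|k|^4),\qquad
\wh Q_U(k)=1+O(S|k|^2)\quad\text{for }U\le S.
\]
Write $T=nS+U$ with $0\le U<S$, and apply \eqref{eq:mult} $n$ times. We find
\[
|\wh Q_T(k)-e^{-Tk\cdot D_Sk}|\le C\big(TS^{-1-\sigma}+TS|k|^4+S|k|^2\big).
\]
Let $\theta=\sigma/4$ and $k_0=T^{-1/2+\theta/16}$. If $T^{1-\theta}\le S\le2T^{1-\theta}$ and $|k|\le k_0$, this becomes
\begin{equation}\label{eq:fourier1}
|\wh Q_T(k)-e^{-Tk\cdot D_Sk}|\le CT^{-3\theta/4}.
\end{equation}

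Given a large $S$, choose $T$ with $T^{1-\theta}=S$. Apply \eqref{eq:fourier1} with $|k|=T^{-1/2}$, both to $S$ and to any $S'\in[S,2S]$. Since the matrices $D_S$ are bounded, we obtain $|D_S-D_{S'}|\le CS^{-3\theta/4}$. Summing over dyadic scales, $D_S$ converges to a matrix $\ol a=\ol a(f)$, and $|D_S-\ol a|\le CS^{-3\theta/4}$. Inserting this in \eqref{eq:fourier1} yields
\begin{equation}\label{eq:fourier2}
|\wh Q_T(k)-e^{-Tk\cdot\ol ak}|\le CT^{-\theta/2}\qquad\text{for }|k|\le k_0.
\end{equation}

\emph{Step 3. Fourier inversion.} Let $\zeta\colon\R^2\to[0,1]$ be smooth, equal to one on $\{|k|\le1/2\}$ and supported in the unit disk. Let $\mu$ be the function on $\Z^2$ whose Fourier series is $\zeta(k/k_0)$ on $[-\pi,\pi]^2$. Then
\[
\sum_z\mu(z)=1,\qquad\sum_z|\mu(z)||z|^\beta\le Ck_0^{-\beta}.
\]
Lemma~\ref{lem:nash} gives $|Q_T(y)-Q_T(y-z)|\le CT^{-1}(|z|/\sqrt T)^\beta$ for all $y$ and $z$. Consequently,
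\[
|Q_T-Q_T*\mu|\le CT^{-1-\beta\theta/16}.
\]
On the other hand,
\[
Q_T*\mu(y)=\frac1{(2\pi)^2}\int\wh Q_T(k)\,\zeta(k/k_0)\,e^{-ik\cdot y}\,dk.
\]
By \eqref{eq:fourier2}, this differs from
\[
\frac1{(2\pi)^2}\int_{\R^2}e^{-Tk\cdot\ol ak-ik\cdot y}\,dk=\ol P_{T-1}(y)
\]
by at most
\[
Ck_0^2T^{-\theta/2}+\int_{|k|\ge k_0/2}e^{-Tk\cdot\ol ak}\,dk\le CT^{-1-3\theta/8}.
\]
Finally, $|\ol P_{T-1}-\ol P_T|\le CT^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:llt}}

By Lemma~\ref{lem:relax}, the theorem is a special case of the following statement.

\begin{proposition}\label{prop:llt}
There is a matrix $\ol a$, depending only on $\CV$, such that \eqref{eq:llt} holds for $c^\infty$ and for every environment $c$ which relaxes. The function $\varepsilon$ may depend on $c$. It can be taken to decay polynomially if $\CV''$ is Lipschitz and $\delta_c$ decays polynomially.
\end{proposition}

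\begin{proof}
We first show that
\begin{equation}\label{eq:statllt}
T\sup_y\E|P^{c^\infty}(0,y;T,0)-\ol P_T(y)|\to0\qquad\text{as }T\to\infty.
\end{equation}
If $\CV''$ is Lipschitz, this is Proposition~\ref{prop:mean}, and the rate is polynomial.

In general, choose Lipschitz functions $f_n$ with values in $[a,A]$ which converge pointwise to $\CV''$. Passing to a subsequence, we may assume that $\ol a(f_n)$ converges to a positive definite matrix $\ol a$. By dominated convergence,
\[
\delta_n=\max_b\|f_n(\eta_0(b))-c^\infty(0,b)\|_q\to0.
\]
By Lemma~\ref{lem:stable} and Proposition~\ref{prop:mean}, the upper limit of the left side of \eqref{eq:statllt} is at most $C\delta_n^{\beta/4}+C|\ol a(f_n)-\ol a|$. Here $C$ does not depend on $n$, so \eqref{eq:statllt} follows.

Now let $c$ relax, let $T=t-s$ be large with $s\ge0$, and put $s'=s+\sqrt T$. By \eqref{eq:holder}, replacing $s$ by $s'$ changes $P^c(s,y;t,0)$ by at most $CT^{-1-\beta/4}$. It changes $\ol P_{t-s}(y)$ by at most $CT^{-3/2}$. For $r\ge s'$ we have $(1+r)^2\ge T$, so Lemma~\ref{lem:stable} applies to $c$ and $c^\infty$ on $[s',t]$ with $\delta=\delta_c(\sqrt T)$. Together with \eqref{eq:statllt} and stationarity, this gives
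\[
\sup_{s\ge0}\sup_y\E|P^c(s,y;s+T,0)-\ol P_T(y)|=o(T^{-1}).
\]
The rate is polynomial under the stated hypotheses.

The random variable inside the expectation is bounded by $C\Gamma_{1+T}(y)$. Its fourth moment is thus at most $o(T^{-1})\Gamma_{1+T}(y)^3$, which gives \eqref{eq:llt} for large $T$. For bounded $T$ the estimate follows from \eqref{eq:upper}. The same interpolation applies to $c^\infty$.
\end{proof}

\section{Completing the Proof}\label{sec:complete}

From now on $g$ and $\ol P$ are given by \eqref{eq:gauss}, with the matrix of Proposition~\ref{prop:llt}. We enlarge $\varepsilon$ so that $\varepsilon(T)\ge T^{-1/2}$.

\subsection{The Aging Function}

\begin{proof}[Proof of Theorem~\ref{thm:aging}]
Let $c=\CV''(\nabla h)$ and $\pi_t(r,y)=\E[P^c(r,y;t,0)\mid\CF_r]$. Conditional expectation preserves both \eqref{eq:upper} and \eqref{eq:llt}. By \eqref{eq:clark}, with $t=s+\tau$,
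\[
\Cov\big(h_s(0),h_t(0)\big)=\int_0^sF_s(u,\tau)\,du,\qquad
F_s(u,\tau)=2\sum_y\E[\pi_s(s-u,y)\,\pi_t(s-u,y)].
\]
We replace the two kernels by $\ol P_u$ and $\ol P_{u+\tau}$, one at a time, using
\[
\sum_y\Gamma_{1+u}(y)\Gamma_{1+u+\tau}(y)\le\frac C{1+u+\tau}.
\]
The sum $\sum_y\ol P_u(y)\ol P_{u+\tau}(y)$ differs from the corresponding integral, which equals $g/(2+2u+\tau)$, by at most $C(1+u)^{-1/2}(1+u+\tau)^{-1}$. Hence
\begin{equation}\label{eq:F}
\Big|F_s(u,\tau)-\frac{2g}{2+2u+\tau}\Big|\le\frac{C\varepsilon(1+u)}{1+u+\tau}.
\end{equation}
Integrating over $u$, we obtain
\begin{equation}\label{eq:cov}
\Big|\Cov\big(h_s(0),h_t(0)\big)-g\log\frac{2+t+s}{2+t-s}\Big|\le C\int_0^s\frac{\varepsilon(1+u)}{1+u+\tau}\,du.
\end{equation}

The right side of \eqref{eq:cov} is $o(\log s)$ uniformly in $\tau$. Taking $\tau=0$ gives the variance. For $\tau\le s$, the covariance is $g\log s-g\log(1+\tau)+o(\log s)$, and both variances are $(g+o(1))\log s$. For $\tau\ge s$, the covariance is bounded. This proves (i).

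For (ii), introduce the Gaussian process
\[
Z_t=\sqrt2\sum_y\int_0^t\ol P_{t-r}(y)\,dW_r(y).
\]
The It\^o isometry and \eqref{eq:llt} give
\[
\E(h_t(0)-Z_t)^2\le C\int_0^t\frac{\varepsilon(1+u)^2}{1+u}\,du=o(\log t).
\]
The two normalized vectors are therefore asymptotically equal in $L^2$. The limiting covariance is given by (i).

When $\tau=(\lambda-1)s$, the right side of \eqref{eq:cov} tends to zero. This gives the first limit in (iii). For the second, Lemma~\ref{lem:clark} and \eqref{eq:llt} yield
\[
\CR(s,\lambda s)=\int_0^s\frac{g+o(1)}{1+\lambda s-r}\,dr\to g\log\frac\lambda{\lambda-1}.\qedhere
\]
\end{proof}

\subsection{The Stationary Part of the Covariance}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may take $\varepsilon(T)=CT^{-\kappa}$ with $\kappa\in(0,1/2]$. Define $F_\infty(u,\tau)$ in the same way as $F_s(u,\tau)$, with $c^\infty$ in place of $c$. By stationarity it does not depend on $s$, and by Proposition~\ref{prop:llt} it satisfies \eqref{eq:F}. Set
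\[
K(\tau)=-g\log(2+\tau)+\int_0^\infty\Big(F_\infty(u,\tau)-\frac{2g}{2+2u+\tau}\Big)du.
\]
The bound on $K$ follows from
\begin{equation}\label{eq:tail}
\int_0^\infty(1+u)^{-\kappa}(1+u+\tau)^{-1}\,du\le C(1+\tau)^{-\kappa}.
\end{equation}
With $t=s+\tau$, the definition of $K$ and \eqref{eq:F} give
\[
\Cov\big(h_s(0),h_t(0)\big)=g\log(2+s+t)+K(\tau)+\int_0^s(F_s-F_\infty)(u,\tau)\,du+O(s^{-\kappa}).
\]
It remains to bound the integral. We may assume that $s$ is large, and we put $U=s^{\beta/12}$.

If $\tau\ge U$, the integral is $O(U^{-\kappa})$ by \eqref{eq:F} and \eqref{eq:tail}. The contribution of $u\ge U$ is $O(U^{-\kappa})$ for every $\tau$, again by \eqref{eq:F}.

Suppose then that $u,\tau\le U$. On $[s-u,t]$, the estimate \eqref{eq:stat} and the Lipschitz assumption give $\E|c-c^\infty|\le Cs^{-\beta/3}$ on every bond. By \eqref{eq:l1}, each of the two kernels in $F_s$ is within $CUs^{-\beta/3}$ of its stationary counterpart in expected $\ell^1$ norm. All the kernels are bounded by one, so $|F_s-F_\infty|\le CUs^{-\beta/3}$. This range contributes at most $CU^2s^{-\beta/3}=Cs^{-\beta/6}$.

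Since $\log(2+s+t)=\log(s+t)+O(1/s)$, the theorem follows after decreasing $\kappa$.
\end{proof}

\subsection{General Initial States}

\begin{proof}[Proof of Theorem~\ref{thm:quench}]
Couple $h$ with $h^{(0)}$ by using the same noise, and let $M_t=\sum_y\ol P_t(y)h_0(y)$. By \eqref{eq:rep},
\[
h_t(0)-h_t^{(0)}(0)-M_t=\sum_y\big(P^{\wt c}(0,y;t,0)-\ol P_t(y)\big)h_0(y).
\]
The environment $\wt c$ relaxes by Lemma~\ref{lem:relax}. Proposition~\ref{prop:llt} and H\"older's inequality therefore give
\begin{equation}\label{eq:super}
\|h_t(0)-h_t^{(0)}(0)-M_t\|_2\le C\varepsilon(1+t)\sqrt{\log(2+t)}=o(\sqrt{\log t}).
\end{equation}
If $h_0$ is deterministic, then so is $M_t$, and the first assertion follows from Theorem~\ref{thm:aging}(i).

For the second assertion, let $v(x,y)=\E(h_0(x)-h_0(y))^2$. Since $h_0(0)=0$,
\[
\Cov(M_s,M_t)=\frac12\sum_{x,y}\ol P_s(x)\ol P_t(y)\big(v(x,0)+v(y,0)-v(x,y)\big).
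\]
For $t\in[s,2s]$, the distances $|x|$, $|y|$ and $|x-y|$ are of order $\sqrt s$ under these weights. Each of the three terms in parentheses thus averages to $(2g_0+o(1))\log s$. Hence $\Cov(M_s,M_t)=(g_0+o(1))\log s$, uniformly in $t\in[s,2s]$.

The processes $M$ and $h^{(0)}$ are independent. By \eqref{eq:super} and \eqref{eq:cov}, uniformly in $0\le\tau\le s$,
\[
\Cov\big(h_s(0),h_{s+\tau}(0)\big)=(g+g_0)\log s-g\log(1+\tau)+o(\log s).
\]
Both variances are $(g+g_0+o(1))\log s$, and the theorem follows.
\end{proof}

\end{document}
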